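\documentclass[11pt,english]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{\mathbb{P}}
\def\DSH{\mathrm{DSH}}
\def\Cov{\mathrm{Cov}}

\title[Mixing and CLT for generic birational maps]{A short proof of exponential
mixing of all orders and of the CLT for generic birational maps of $\P^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Th\'elin and Vigny showed that the Green measure of a generic birational map of
$\P^k$ is exponentially mixing of all orders, and that it satisfies the CLT, for
H\"older observables and for differences of bounded quasi-plurisubharmonic
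functions. We give a short proof of both results, with a H\"older rate that does not
deteriorate with the order. The estimates are made on finite iterates, where the
indeterminacy can be resolved, so that no space of test functions stable under
iteration is needed.
\end{abstract}

\maketitle

\noindent \textbf{Mathematics~Subject~Classification~(2020): 37A25, 37A50, 37F80}

\section{Introduction}

Consider a map $f$ preserving a probability measure and a bounded observable
$\varphi$. The random variables $\varphi\circ f^n$ share the same law, and ergodicity
is enough for the sums
\[ S_n(\varphi):=\varphi+\varphi\circ f+\dots+\varphi\circ f^{n-1} \]
to obey the law of large numbers. Finer statistics depend on how quickly these
variables forget one another. One asks for a rate of decay of their correlations, of
any order, and for Gaussian fluctuations of $S_n(\varphi)$.

Our setting is that of a birational map $f:\P^k\dashrightarrow\P^k$ of algebraic
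degree $d\geq2$, whose inverse has algebraic degree $\delta$. Write $I_f$ and
$I_{f^{-1}}$ for the indeterminacy sets and $\omega$ for the Fubini--Study form of
mass one. Following De Th\'elin and Vigny \cite{DV10,DV24}, the map $f$ is called
\emph{generic} when three conditions hold. First, for some $1\leq s\leq k-1$,
\begin{equation}\tag{$\dag$}\label{dim}
\dim I_f=k-s-1,\qquad \dim I_{f^{-1}}=s-1 .
\end{equation}
Second,
\begin{equation}\tag{$\star$}\label{AS}
f^n(I_{f^{-1}})\cap I_f=f^{-n}(I_f)\cap I_{f^{-1}}=\varnothing
\qquad\text{for all } n\geq0 .
\end{equation}
These two conditions force $d^s=\delta^{k-s}$. Third, if $u^+$ and $u^-$ are negative
quasi-potentials of $d^{-1}f^*\omega$ and $\delta^{-1}(f^{-1})^*\omega$, the series
\begin{equation}\label{energy}
\sum_{n\geq0}\frac1{d^{sn}}\int_{f^n(I_{f^{-1}})}u^+f^*\omega^{s-1},\qquad
\sum_{n\geq0}\frac1{\delta^{(k-s)n}}\int_{f^{-n}(I_f)}u^-(f^{-1})^*\omega^{k-s-1}
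\end{equation}
converge. This finite energy condition is due to Bedford and Diller \cite{BD} for
surfaces. H\'enon--Sibony maps are generic. So is $A\circ f$, for any $f$ satisfying
\eqref{dim} and any automorphism $A$ outside a pluripolar set \cite{BD,DV10}. Over a
number field, the third condition follows from the first two \cite{JR,GV}. A generic
map carries an invariant probability measure $\mu$ of maximal entropy, its
\emph{Green measure} \cite{DV10}.

The observables will be H\"older functions and elements of $\DSH^\infty(\P^k)$, that
is, differences of bounded quasi-plurisubharmonic (qpsh) functions. Set
$\omega_w:=\omega+dd^cw$, and call a qpsh function $w$ \emph{$\omega$-psh} when
$\omega_w\geq0$. For $a>0$, the space $\DSH^\infty_a(\P^k)$ consists of the
$\varphi\in\DSH^\infty(\P^k)$ such that $dd^c\varphi=m(\omega_{u_1}-\omega_{u_2})$
for some $m\geq0$ and some $\omega$-psh functions $u_1,u_2$ with values in $[-a,0]$.
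Its norm is $\|\varphi\|_{\DSH_a^\infty}:=\|\varphi\|_\infty+\inf m$. The union of
these spaces is $\DSH^\infty(\P^k)$.

\begin{theorem}[Exponential mixing of all orders]\label{thm_mix}
Let $f$ be a generic birational map, $0<\alpha\leq2$ and $a>0$. There is a constant
$C>0$ with the following property. Let $p\geq1$, let $0=n_0\leq n_1\leq\dots\leq n_p$
and put $L:=\min_{0\leq j<p}(n_{j+1}-n_j)$. Then
\[
\Big|\Big\langle\mu,\prod_{j=0}^p\varphi^j\circ f^{n_j}\Big\rangle
-\prod_{j=0}^p\langle\mu,\varphi^j\rangle\Big|
\leq C^{p+1}\,d^{-\frac\alpha2\frac{s}{2k}L}\prod_{j=0}^p\|\varphi^j\|_{C^\alpha}
\]
for all $\varphi^0,\dots,\varphi^p\in C^\alpha(\P^k)$, and
\[
\Big|\Big\langle\mu,\prod_{j=0}^p\varphi^j\circ f^{n_j}\Big\rangle
-\prod_{j=0}^p\langle\mu,\varphi^j\rangle\Big|
\leq C^{p+1}\,d^{-\frac{s}{2k}L}\prod_{j=0}^p\|\varphi^j\|_{\DSH^\infty_a}
\]
for all $\varphi^0,\dots,\varphi^p\in\DSH_a^\infty(\P^k)$.
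\end{theorem}

This contains the main theorem of \cite{DV24}, where the factor $\alpha/2$ in the
exponent is replaced by the smaller factor $(\alpha/2)^{p+1}$. The rate above is the
one that Vigny \cite{Vigny} obtained for $p=1$ and H\"older observables. The story
begins with H\'enon and H\'enon--Sibony maps, treated by Dinh \cite{Dinh} for $p=1$
and by Bianchi and Dinh \cite{BiDi} for all $p$. For those maps, plurisubharmonic
observables are studied by Wu \cite{Wu} and by Vergamini and Wu \cite{VW1}; see
\cite{BiDi2,VW2} for automorphisms of compact K\"ahler manifolds.

In \cite{BiDi} and \cite{DV24}, the central limit theorem (CLT) is then derived from
the work of Bj\"orklund and Gorodnik \cite{BG}. We recover the CLT of \cite{DV24} by
a direct computation of characteristic functions.

\begin{theorem}[CLT]\label{thm_CLT}
Let $f$ be a generic birational map and let $\varphi$ be a real function in
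$\DSH^\infty(\P^k)$, or in $C^\alpha(\P^k)$ for some $\alpha>0$. Put
$\tilde\varphi:=\varphi-\langle\mu,\varphi\rangle$. Under $\mu$, the sequence
$n^{-1/2}S_n(\tilde\varphi)$ converges in law to the possibly degenerate Gaussian
$\mathcal N(0,\sigma^2)$, where
\[
\sigma^2=\sum_{n\in\Z}\langle\mu,\tilde\varphi\,(\tilde\varphi\circ f^n)\rangle
=\lim_{n\to\infty}\frac1n\langle\mu,S_n(\tilde\varphi)^2\rangle .
\]
\end{theorem}

The difficulty is that the support of $\mu$ may meet the indeterminacy sets. To
overcome it, \cite{DV24} constructs two Banach algebras of singular test functions,
regularizes them, relies on the cut-off lemmas of \cite{Vigny}, proves a separate
rate of convergence to $\mu$, and adapts the proof of \cite{BG}. None of these steps
is needed here. We estimate covariances for the absolutely continuous measures
\[ \mu_N:=d^{-2sN}(f^N)^*\omega^s\wedge(f^{-N})^*\omega^{k-s}, \]
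uniformly in $N$, and let $N\to\infty$ at the very end. For fixed $N$, the
observables and the forms defining $\mu_N$ become smooth on a resolution of the
indeterminacies.

In \S\ref{sec_back}, we recall the construction of $\mu$, which is the only dynamical
result we quote, and deduce a uniform bound on energies. The test functions are
described in \S\ref{sec_test}. The two estimates of \S\ref{sec_est} are the core of
the proof. In \S\ref{sec_proofs}, they yield Proposition~\ref{prop_main}, which
decouples the past from the future with a constant polynomial in the number of
observables. Both theorems follow from it.

Several ideas are borrowed. Passing to the diagonal of $\P^k\times\P^k$ comes from
\cite{Dinh}. The use of a quasi-potential of the diagonal and the way the time gap is
split come from \cite{Vigny}. Proposition~\ref{prop_energy} is a version for finite
iterates of \cite[Lemma 8]{Vigny} and \cite[Lemma 4.2]{DV24}, and it rests on the
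same Cauchy--Schwarz inequality, for the energy seminorms of \cite{BD}. Controlling
$d\varphi\wedge d^c\varphi$ by a positive closed form goes back to \cite{DS06}, and
our treatment of products and of bounded qpsh functions follows
\cite{BiDi,DV24,VW2}.

\section{Background on the Green measure}\label{sec_back}

From now on $f$ is generic and $r:=k-s$, so that $d^s=\delta^r$. Replacing $f$ by
$f^{-1}$ exchanges $(s,d,+)$ with $(r,\delta,-)$ and preserves $\mu$. We normalize
$d^c$ by $\omega=dd^c\log\|z\|$. Recall that any $\omega$-psh function is a
decreasing limit of smooth $\omega$-psh functions \cite[\S2.2]{DS09}.

\subsection*{Finite iterates}
Choose a homogeneous polynomial lift $F$ of $f$ of degree $d$ with
$\|F(z)\|\leq\|z\|^d$. For $n\geq0$, put
\[
g_n^+:=d^{-n}\log\|F^n(z)\|-\log\|z\|,\qquad I_n^+:=\{g_n^+=-\infty\},
\]
\[
\omega_n^+:=d^{-n}(f^n)^*\omega=\omega+dd^cg_n^+ .
\]
The functions $g_n^+$ are $\omega$-psh and decrease from $g_0^+=0$. Outside the
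algebraic set $I_n^+$, the function $g_n^+$ is smooth and the maps $f,\dots,f^n$ are
holomorphic. Define $g_n^-$, $I_n^-$ and $\omega_n^-=\delta^{-n}(f^{-n})^*\omega$ in
the same way from $f^{-1}$.

If $x\in I_n^-$, then for some $j<n$ the map $f^{-j}$ is holomorphic at $x$ and sends
it to a point $y\in I_{f^{-1}}$. By \eqref{AS}, the forward orbit of $y$ avoids
$I_f$. Hence $x=f^j(y)$ and $x\notin I_n^+$. With \eqref{dim} and the symmetric
argument, we get
\begin{equation}\label{sets}
\dim I_n^+\leq r-1,\qquad\dim I_n^-\leq s-1,\qquad I_n^+\cap I_n^-=\varnothing .
\end{equation}
Set $S_N^+:=(\omega_N^+)^s$ and $S_N^-:=(\omega_N^-)^r$, so that
$\mu_N=S_N^+\wedge S_N^-$, and
\[
Q_N^+:=\sum_{i=0}^{s-1}(\omega_N^+)^i\wedge\omega^{s-1-i},\qquad
Q_N^-:=\sum_{i=0}^{r-1}(\omega_N^-)^i\wedge\omega^{r-1-i}.
\]
Because of the dimension bounds in \eqref{sets}, these products are defined in the
sense of \cite[Chapter III, \S4]{Demailly}, they do not charge $I_N^\pm$, and the
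forms $g_N^\pm Q_N^\pm$ are integrable. Thus, as currents on $\P^k$,
\begin{equation}\label{potential}
S_N^+=\omega^s+dd^c(g_N^+Q_N^+),\qquad S_N^-=\omega^r+dd^c(g_N^-Q_N^-).
\end{equation}
In particular, $S_N^\pm$ have mass one.

Call a form \emph{tame} if it is a finite sum of wedge products of forms
$(f^j)^*\eta$, with $j\in\Z$ and $\eta$ smooth on $\P^k$. Such a form is smooth on a
Zariski open set, over which its integrals are taken. Finitely many tame forms lift
to smooth forms under a single birational morphism $Z\to\P^k$, with $Z$ a projective
manifold. Therefore \emph{tame forms are integrable and satisfy Stokes' formula}.
Lifting to $Z\times Z$ gives the same for products of tame forms in $x$, tame forms
in $y$ and smooth forms on $\P^k\times\P^k$.

Finally, fix a smooth convex function $\chi$ on $\R$ which is constant near $-\infty$
and equal to the identity on $[0,\infty)$. For $A>0$, the truncation
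\[ g_{n,A}^\pm:=\chi(g_n^\pm+A)-A \]
is a smooth $\omega$-psh function with $g_n^\pm\leq g_{n,A}^\pm\leq0$. It equals
$g_n^\pm$ on $\{g_n^\pm>-A\}$ and is at most $-A$ elsewhere.

\subsection*{The Green measure}
Put $g^\pm:=\lim_n g_n^\pm$ and $T^\pm:=\omega+dd^cg^\pm$. Condition \eqref{energy}
will be used only through the following known facts.

\begin{theorem}[\cite{DV10,DS09}]\label{thm_green}
The functions $g^\pm$ are $\omega$-psh, and the product
$\mu=(T^+)^s\wedge(T^-)^r$ is well defined. Moreover:
\begin{enumerate}
\item $\mu$ is an invariant probability measure which integrates $g^\pm$ and does not
charge pluripolar sets;
\item $\mu_N\to\mu$ weakly;
\item if $G_m^\pm$ are smooth $\omega$-psh functions decreasing to $g^\pm$, then for
$0\leq i\leq s$ and $0\leq j\leq r$ the integrals
$\int G_m^\pm\,\omega_{G_m^+}^i\wedge\omega_{G_m^-}^j\wedge\omega^{k-i-j}$
have finite limits.
\end{enumerate}
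\end{theorem}

The construction of $\mu$ and item (1) are in \cite[Theorems 3.2.8, 3.4.1, 3.4.13 and
Corollary 3.4.11]{DV10}, where it is also shown that $S_N^+\to(T^+)^s$ and
$S_N^-\to(T^-)^r$ in the Hartogs sense. Wedge products and super-potentials are
continuous for this convergence \cite[\S\S3--4]{DS09}. This gives (2), and shows that
the integrals in (3) tend to
$\int g^\pm\,(T^+)^i\wedge(T^-)^j\wedge\omega^{k-i-j}$. The measure appearing here is
more $H$-regular than $\mu$ in the sense of \cite{DS09}, so it integrates $g^\pm$ as
$\mu$ does.

\subsection*{A uniform bound on energies}
Let $\mathcal G$ be the set of smooth $\omega$-psh functions $w$ with
$g^--1\leq w\leq0$. Let $\mathcal P$ be the set of tame forms
\[ P=(\omega_j^+)^s\wedge\omega_{j_1}^-\wedge\dots\wedge\omega^-_{j_{r-1}},
\qquad j,j_1,\dots,j_{r-1}\geq0 . \]
They are positive, closed and of bidegree $(k-1,k-1)$. For a real tame function $w$,
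put $\|w\|_P^2:=\int dw\wedge d^cw\wedge P$.

\begin{lemma}\label{lem_M}
There is a constant $M$ such that, for all $w\in\mathcal G$ and $P\in\mathcal P$,
\[ \|w\|_P^2+\int(-w)\,\omega\wedge P=\int(-w)\,\omega_w\wedge P\leq M . \]
\end{lemma}

\begin{proof}
The equality is Stokes' formula. For smooth $\omega$-psh functions $w_0,\dots,w_k$,
consider the polarization of the classical Monge--Amp\`ere energy (see \cite{BEGZ}):
\[
E(w_0,\dots,w_k):=\sum_{j=0}^k\int(-w_j)\,
\omega_{w_0}\wedge\dots\wedge\omega_{w_{j-1}}\wedge\omega^{k-j}.
\]
By Stokes' formula, exchanging $w_j$ and $w_{j+1}$ does not change $E$. The function
$w_k$ appears only once, integrated against a probability measure. So $E$ is
non-increasing in each variable, and adding a constant to a variable subtracts that
constant from $E$.

Suppose that $g^+\leq w_j\leq0$ for $j<s$ and that $w_j\in\mathcal G$ for $j\geq s$.
Take $G_m^\pm$ as in Theorem~\ref{thm_green}. By compactness, for $m$ large we have
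$w_j\geq G_m^+-2$ for $j<s$ and $w_j\geq G_m^--2$ for $j\geq s$. Hence
\[
E(w_0,\dots,w_k)\leq M:=2(k+1)+\sup_m
E(\underbrace{G_m^+,\dots,G_m^+}_{s},\underbrace{G_m^-,\dots,G_m^-}_{r+1}),
\]
and $M<\infty$ by Theorem~\ref{thm_green}(3). All the terms of $E(w_0,\dots,w_k)$ are
non-negative, so the last one is at most $M$. Take $w_{k-1}=w_k=w$, and for
$w_0,\dots,w_{k-2}$ take the truncations at level $A$ of the potentials of the
factors of $P$. Fatou's lemma, as $A\to\infty$, gives the result.
\end{proof}

\section{A class of test functions}\label{sec_test}

We view a $(1,1)$-form $\eta$ as the function $\xi\mapsto\eta(\xi,i\xi)$ on tangent
vectors. For a smooth complex function $\psi=\psi_1+i\psi_2$, define
\[
|d\psi|^2:=d\psi_1\wedge d^c\psi_1+d\psi_2\wedge d^c\psi_2,\qquad
D\psi:=|dd^c\psi|+|d\psi|^2 .
\]
Up to a universal factor, $D\psi(\xi)$ is the modulus of the Laplacian plus the
squared norm of the gradient of $\psi$ along a holomorphic disc tangent to $\xi$. The
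operator $D$ commutes with holomorphic pull-backs. By the Leibniz rule and the
Cauchy--Schwarz inequality, if $|\psi^1|,\dots,|\psi^m|\leq1$, then
\begin{equation}\label{leibniz}
D(\psi^1\cdots\psi^m)\leq2m\,(D\psi^1+\dots+D\psi^m).
\end{equation}

\begin{definition}\label{def_reg}
Let $0<\gamma\leq1$. A complex function $\varphi$ with
$\|\varphi\|_{L^\infty(\mu)}\leq1$ is \emph{$\gamma$-regular} if, for each
$0<\theta\leq1$, one can find a smooth function $\psi$ with $|\psi|\leq1$ and a
smooth $\omega$-psh function $v$ with $-1\leq v\leq0$ such that
\[ \|\varphi-\psi\|_{L^1(\mu)}\leq\theta^\gamma
\qquad\text{and}\qquad D\psi\leq\theta^{\gamma-1}\omega_v . \]
\end{definition}

\begin{lemma}\label{lem_test}
Let $0<\alpha\leq2$ and $a>0$. There is $\kappa>0$ such that:
\begin{enumerate}
\item if $\|\varphi\|_{C^\alpha}\leq\kappa$, then $\varphi$ is $\alpha/2$-regular;
\item if $\|\varphi\|_{\DSH_a^\infty}\leq\kappa$, then $\varphi$ is $1$-regular;
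\item if $\varphi$ is real and $\gamma$-regular, then $e^{it\varphi}$ is
$\gamma$-regular for $t\in[-1/2,1/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use a partition of unity and convolve in charts with a radial kernel at scale
$\varepsilon=\sqrt\theta$. This gives a smooth $\psi$ with
\[
\|\varphi-\psi\|_\infty\leq C\kappa\varepsilon^\alpha,\qquad
\|\psi\|_{C^1}\leq C\kappa\max(1,\varepsilon^{\alpha-1}),\qquad
\|\psi\|_{C^2}\leq C\kappa\varepsilon^{\alpha-2}.
\]
As $\max(1,\varepsilon^{2\alpha-2})\leq\varepsilon^{\alpha-2}$, the choice $v=0$
works when $\kappa$ is small.

(2) Let $w$ be smooth and $\omega$-psh with $0\leq w\leq1$. Then
$|dd^cw|\leq\omega+\omega_w$ and
$|dw|^2=dd^c(w^2/2)-w\,dd^cw\leq\omega+dd^c(w^2/2)$. Therefore
\[ Dw\leq3\,\omega_v,\qquad\text{where } v:=\tfrac13(w+w^2/2)-1\in[-1,0]. \]
Now, outside a pluripolar set, $\varphi=b+m(w_1-w_2)$, where $w_1,w_2$ are
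$\omega$-psh with values in $[0,1/2]$, and $b$ and $m\geq0$ are constants with
$|b|+m\leq C_a\kappa$. Choose $\kappa$ so that $C_a\kappa\leq1/6$. Let $w_i'$ be a
term of a sequence of smooth $\omega$-psh functions decreasing to $w_i$, and put
$\psi:=b+m(w_1'-w_2')$. Far enough in the sequences, $0\leq w_i'\leq1$, so that
$|\psi|\leq1$. Also $\|\varphi-\psi\|_{L^1(\mu)}\leq\theta$, by dominated convergence
and because $\mu$ does not charge pluripolar sets. If $v_i$ is associated with $w_i'$
as above, then $D\psi\leq m(Dw_1'+Dw_2')\leq\omega_{(v_1+v_2)/2}$.

(3) Replacing $\psi$ by its real part, we may assume that it is real. Then
$|e^{it\varphi}-e^{it\psi}|\leq|\varphi-\psi|$ and
$D(e^{it\psi})\leq|t|\,|dd^c\psi|+2t^2|d\psi|^2\leq D\psi$.
\end{proof}

\section{Two preliminary estimates}\label{sec_est}

In this section $N$ is fixed, and we omit it from $S_N^\pm$ and $Q_N^\pm$. No
constant depends on $N$. We write
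$\Cov_\nu(\Phi,\Psi):=\langle\nu,\Phi\Psi\rangle
-\langle\nu,\Phi\rangle\langle\nu,\Psi\rangle$. For a positive tame $(1,1)$-form $R$,
put
\[
J^+(R):=\int(1-g_N^-)\,R\wedge S^+\wedge Q^-,\qquad
J^-(R):=\int(1-g_N^+)\,R\wedge S^-\wedge Q^+ .
\]
The first proposition bounds covariances by these integrals. The second shows that
the integrals decay under iteration.

\begin{proposition}\label{prop_diag}
Let $\Phi^\pm$ be tame functions and $R^\pm$ positive closed tame $(1,1)$-forms.
Assume that $\Phi^\pm$ and $R^\pm$ are smooth outside $I_N^\pm$, that
$|\Phi^\pm|\leq1$ and that $D\Phi^\pm\leq R^\pm$. Then
\[ |\Cov_{\mu_N}(\Phi^+,\Phi^-)|\leq C\big(J^+(R^+)+J^-(R^-)\big), \]
where $C$ depends only on $k$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $\Delta$ be the diagonal of $\P^k\times\P^k$ and let
$\Omega:=\sum_{j=0}^k\omega(x)^j\wedge\omega(y)^{k-j}$. There is a negative
$(k-1,k-1)$-current $V$ with $dd^cV=[\Delta]-\Omega$; see \cite[\S2.3]{DS09} and
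\cite{BGS}. After averaging, $V$ is invariant under the diagonal action of
$\mathrm U(k+1)$. The push-forward $W$ of $-V\wedge\omega(y)^r$ to the first factor
is then invariant under a transitive group, hence smooth. So $W\leq c\,\omega^{r-1}$
for some $c\geq1$. We choose $c$ so that the same holds with $(x,r)$ and $(y,s)$
exchanged.

Let $\rho_\varepsilon$ be smooth probability measures on $\mathrm U(k+1)$ whose
supports shrink to the identity as $\varepsilon\to0$. Denote by $V_\varepsilon$ and
$\Delta_\varepsilon$ the averages of $(\tau,\tau')_*V$ and $(\tau,\tau')_*[\Delta]$
with respect to $\rho_\varepsilon\otimes\rho_\varepsilon$. These are smooth forms,
$V_\varepsilon\leq0$, and $dd^cV_\varepsilon=\Delta_\varepsilon-\Omega$. The
push-forward of $-V_\varepsilon\wedge\omega(y)^r$ is still $W$.

Let $\eta^\pm$ be integrable forms on $\P^k$, of complementary even degrees and
continuous outside $I_N^\pm$. Their averages
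$\eta^\pm_\varepsilon:=\int\tau^*\eta^\pm\,d\rho_\varepsilon(\tau)$ converge to
$\eta^\pm$ in $L^1$, and locally uniformly outside $I_N^\pm$. Since
$I_N^+\cap I_N^-=\varnothing$, we obtain
\begin{equation}\label{conv}
\int\Delta_\varepsilon\wedge\eta^+(x)\wedge\eta^-(y)
=\int\eta_\varepsilon^+\wedge\eta_\varepsilon^-
\longrightarrow\int\eta^+\wedge\eta^- .
\end{equation}

{\bf Step 2.} Put $b^+:=\int\Phi^+S^+\wedge\omega^r$ and
$b^-:=\int\Phi^-S^-\wedge\omega^s$. By \eqref{conv} and Stokes' formula,
\begin{align*}
\langle\mu_N,\Phi^+\Phi^-\rangle-b^+b^-
&=\lim_{\varepsilon\to0}\int(\Delta_\varepsilon-\Omega)\wedge
(\Phi^+S^+)(x)\wedge(\Phi^-S^-)(y)\\
&=\lim_{\varepsilon\to0}\int V_\varepsilon\wedge
dd^c\big(\Phi^+(x)\Phi^-(y)\big)\wedge S^+(x)\wedge S^-(y).
\end{align*}
By \eqref{leibniz}, the modulus of the last integral is at most
\[ 4\int(-V_\varepsilon)\wedge\big(R^+(x)+R^-(y)\big)\wedge S^+(x)\wedge S^-(y). \]
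Consider the term containing $R^+$. The form $\Gamma:=R^+\wedge S^+$ is a positive
closed current, so \eqref{potential} gives
\[
\int(-V_\varepsilon)\wedge\Gamma(x)\wedge S^-(y)
=\int\Gamma\wedge W
+\int(\Omega-\Delta_\varepsilon)\wedge\Gamma(x)\wedge(g_N^-Q^-)(y).
\]
The contribution of $\Omega$ is non-positive, and \eqref{conv} applies to that of
$\Delta_\varepsilon$. The limit as $\varepsilon\to0$ is thus at most
\[ c\int\Gamma\wedge\omega^{r-1}+\int(-g_N^-)\,\Gamma\wedge Q^-\leq c\,J^+(R^+). \]
The term containing $R^-$ is symmetric. Hence
\[ |\langle\mu_N,\Phi^+\Phi^-\rangle-b^+b^-|\leq
\lambda:=4c\big(J^+(R^+)+J^-(R^-)\big). \]

{\bf Step 3.} Recall that $S^\pm$ have mass one, so $|b^\pm|\leq1$. Step 2 with
$\Phi^\pm=1$ and $R^\pm=0$ shows that $\mu_N$ is a probability measure. Step 2 with
only one of the two functions replaced by $1$ gives
$|\langle\mu_N,\Phi^\pm\rangle-b^\pm|\leq\lambda$. It follows that
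$|\Cov_{\mu_N}(\Phi^+,\Phi^-)|\leq3\lambda$.
\end{proof}

\begin{proposition}\label{prop_energy}
There is a constant $C$ such that, for $0\leq n\leq N$ and for every smooth
$\omega$-psh function $v$ with $-1\leq v\leq0$,
\[ J^+\big((f^n)^*\omega_v\big)\leq C\delta^{-n/2}
\qquad\text{and}\qquad J^-\big((f^{-n})^*\omega_v\big)\leq Cd^{-n/2}. \]
\end{proposition}

\begin{proof}
By symmetry, it is enough to treat $J^+$. The form $S^+\wedge Q^-$ is the sum of the
$r$ forms
$P=(\omega_N^+)^s\wedge(\omega_N^-)^i\wedge\omega^{r-1-i}\in\mathcal P$. Since
$d^s=\delta^r$, each of them satisfies
\begin{equation}\label{scaling}
P=\delta^{-n}(f^n)^*P',\quad\text{where }
P':=(\omega_{N-n}^+)^s\wedge(\omega_{N+n}^-)^i\wedge(\omega_n^-)^{r-1-i}\in\mathcal P .
\end{equation}
We claim that
\begin{equation}\label{claim}
\int(-w)\,(f^n)^*\omega_v\wedge P\leq3M\delta^{-n/2}
\qquad\text{for all } w\in\mathcal G .
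\end{equation}
Applying this to $w=g_{N,B}^--1$ and letting $B\to\infty$ proves the proposition, by
Fatou's lemma.

To prove \eqref{claim}, fix $w$ and let $h:=g_{n,A}^-$. Both $v$ and $h$ belong to
$\mathcal G$. By Stokes' formula, the integral in \eqref{claim} equals
\[
\int(-w)\,(f^n)^*\omega_h\wedge P+\int dw\wedge d^c\big((v-h)\circ f^n\big)\wedge P .
\]
By the Cauchy--Schwarz inequality, \eqref{scaling} and Lemma~\ref{lem_M}, the second
term is at most
\[
\|w\|_P\,\|(v-h)\circ f^n\|_P=\delta^{-n/2}\,\|w\|_P\,\|v-h\|_{P'}
\leq2M\delta^{-n/2}.
\]
We split the first term in two. On $\{g_n^-\circ f^n>-A\}$, we have
$(f^n)^*\omega_h=(f^n)^*\omega_n^-=\delta^{-n}\omega$, so this set contributes at
most $M\delta^{-n}$ by Lemma~\ref{lem_M}. On its complement, $-h\circ f^n\geq A$. By
\eqref{scaling} and Lemma~\ref{lem_M} again, the complement contributes at most
\[
\frac{\|w\|_\infty}{A}\,\delta^{-n}\int(-h)\,\omega_h\wedge P'
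\leq\frac{M\|w\|_\infty}{A}.
\]
Letting $A\to\infty$ gives \eqref{claim}.
\end{proof}

\section{Mixing of all orders and the CLT}\label{sec_proofs}

\begin{proposition}\label{prop_main}
There is a constant $C$, depending only on $f$, such that for all $\gamma$-regular
functions $\varphi^0,\dots,\varphi^p$, all integers $n_0\leq\dots\leq n_p$ and all
$0\leq q<p$,
\[
\Big|\Cov_\mu\Big(\prod_{j\leq q}\varphi^j\circ f^{n_j},\
\prod_{j>q}\varphi^j\circ f^{n_j}\Big)\Big|
\leq Cp^2\,d^{-\gamma\frac{s}{2k}(n_{q+1}-n_q)} .
\]
\end{proposition}

\begin{proof}
Put $n:=n_{q+1}-n_q$, $\theta:=d^{-sn/2k}=\delta^{-rn/2k}$ and
$m:=\lfloor sn/k\rfloor$. As $\mu$ is invariant, we may translate all the $n_j$ so
that $n_q=-m$ and $n_{q+1}=n-m$. Let $\psi^j$ and $v_j$ be given by
Definition~\ref{def_reg} for $\varphi^j$ and $\theta$. By invariance again, replacing
each $\varphi^j$ by $\psi^j$ changes the covariance by at most
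$2(p+1)\theta^\gamma$. Set
\begin{align*}
\Phi^+&:=\prod_{j>q}\psi^j\circ f^{n_j},&
R^+&:=2p\,\theta^{\gamma-1}\sum_{j>q}(f^{n_j})^*\omega_{v_j},\\
\Phi^-&:=\prod_{j\leq q}\psi^j\circ f^{n_j},&
R^-&:=2p\,\theta^{\gamma-1}\sum_{j\leq q}(f^{n_j})^*\omega_{v_j}.
\end{align*}
By \eqref{leibniz}, $D\Phi^\pm\leq R^\pm$. For $N\geq\max_j|n_j|$,
Propositions~\ref{prop_diag} and \ref{prop_energy} apply and give
\[
|\Cov_{\mu_N}(\Phi^+,\Phi^-)|
\leq C'p^2\theta^{\gamma-1}\big(\delta^{-(n-m)/2}+d^{-m/2}\big)
\leq C'(1+\sqrt d)\,p^2\theta^\gamma ,
\]
where $C'$ depends only on $f$. The functions $\Phi^\pm$ are bounded, and they are
continuous outside a fixed algebraic set of $\mu$-measure zero. Since $\mu_N\to\mu$,
the same bound holds for $\Cov_\mu(\Phi^+,\Phi^-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_mix}]
By homogeneity, we may assume that each $\varphi^j$ has norm $\kappa$. By
Lemma~\ref{lem_test}, these functions are $\gamma$-regular, with $\gamma=\alpha/2$ in
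the first case and $\gamma=1$ in the second. The difference to be estimated is the
telescoping sum
\[
\sum_{i=0}^{p-1}\Big(\prod_{j<i}\langle\mu,\varphi^j\rangle\Big)
\Cov_\mu\Big(\varphi^i\circ f^{n_i},\ \prod_{j>i}\varphi^j\circ f^{n_j}\Big).
\]
By Proposition~\ref{prop_main}, its modulus is at most
$Cp^3d^{-\gamma\frac s{2k}L}$. The theorem follows, with the constant
$Cp^3\kappa^{-p-1}$.
\end{proof}

For the CLT we use Bernstein's method of blocks \cite{Bernstein}. Its combination
with covariance inequalities such as Proposition~\ref{prop_main} is classical in the
theory of weak dependence; see \cite{DL}.

\begin{proof}[Proof of Theorem~\ref{thm_CLT}]
We may assume that $\langle\mu,\varphi\rangle=0$ and, by Lemma~\ref{lem_test} and a
rescaling, that $\varphi$ is $\gamma$-regular for some $\gamma>0$. Write
$S_n:=S_n(\varphi)$. By Proposition~\ref{prop_main}, the sequence
$c_n:=\langle\mu,\varphi\,(\varphi\circ f^n)\rangle$ is absolutely summable over
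$\Z$. Hence $n^{-1}\langle\mu,S_n^2\rangle\to\sum_jc_j=\sigma^2$, and for any finite
set $H\subset\Z$,
\begin{equation}\label{L2}
\Big\|\sum_{j\in H}\varphi\circ f^j\Big\|_{L^2(\mu)}^2\leq|H|\sum_{j\in\Z}|c_j| .
\end{equation}
Put $\ell:=\lfloor n^{1/4}\rfloor$, $b:=\lfloor n^{1/8}\rfloor$,
$K:=\lfloor n/(\ell+b)\rfloor$ and
\[ S_n':=\sum_{j=0}^{K-1}S_\ell\circ f^{j(\ell+b)} . \]
Since $K\ell/n\to1$, the sum $S_n-S_n'$ has $o(n)$ terms. By \eqref{L2},
$(S_n-S_n')/\sqrt n\to0$ in $L^2(\mu)$, so it is enough to study $S_n'$.

Fix $t\in\R$. For $n$ large, $e^{it\varphi/\sqrt n}$ is $\gamma$-regular by
Lemma~\ref{lem_test}(3). The function $e^{itS_n'/\sqrt n}$ is a product of at most
$n$ iterates of it, grouped into $K$ blocks separated by gaps larger than $b$.
Applying Proposition~\ref{prop_main} at each gap gives
\[
\big|\langle\mu,e^{itS_n'/\sqrt n}\rangle
-\langle\mu,e^{itS_\ell/\sqrt n}\rangle^K\big|
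\leq Cn^3d^{-\gamma\frac s{2k}b}\longrightarrow0 .
\]
Moreover, $|S_\ell|\leq\ell=o(\sqrt n)$ almost everywhere and
$\langle\mu,S_\ell\rangle=0$, so Taylor's formula yields
\[
\langle\mu,e^{itS_\ell/\sqrt n}\rangle
=1-\frac{t^2}{2n}\langle\mu,S_\ell^2\rangle\big(1+o(1)\big)
=1-\frac{\ell}{2n}\big(t^2\sigma^2+o(1)\big).
\]
The $K$-th power of this quantity tends to $e^{-t^2\sigma^2/2}$, and L\'evy's
continuity theorem completes the proof.
\end{proof}

\end{document}
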